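\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Line process priors and the Mumford--Shah functional]{On hierarchical line process priors and the Mumford--Shah limit of conditional mean estimates}
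\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear statistical inverse problem is studied on the torus $\T^d$, $d\ge2$. The prior is hierarchical: the faces of a cubic grid are broken independently with a fixed probability, and the unknown is conditionally a Gaussian smoothness prior which is weakly coupled across the broken faces. On every grid the model is discretization invariant. Whenever the unbroken faces percolate, the prior is shown to satisfy a large deviation principle as the grid is refined. The rate function is a Mumford--Shah functional whose coefficients are an effective conductivity and the surface tension of percolation. When the noise is scaled like the prior, the posterior distribution concentrates on the Mumford--Shah minimizers, and the conditional mean estimates converge in $L^2$ to the minimizer if it is unique. No coupling between the grid of faces and the discretizations of the unknown and of the measurement is needed.
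\end{abstract}

\maketitle

\section{Introduction}

An image typically consists of smooth regions separated by edges, and a reconstruction method should return these edges. In deterministic inversion one can achieve this by minimizing the Mumford--Shah functional \cite{MS}, which penalizes the gradient away from the edges and the size of the edge set. The functional was modeled on the Bayesian method of Geman and Geman \cite{GG}, where a hidden \emph{line process} switches off the coupling between neighboring pixels, and it is commonly read as the negative logarithm of a posterior density \cite{Mu}. In the continuum no such density exists. In this paper we prove that the functional nevertheless governs the whole posterior distribution of a line process model, and in particular its mean.

Let us recall the difficulty. In the problem
\begin{equation}\label{model}
M=AU+\Ec
\end{equation}
the unknown $U$ and the noise $\Ec$ are random, and the \emph{conditional mean} (CM) estimate is the expectation of $U$ given the measurement. For computations both $U$ and $M$ are discretized. One asks that the priors, the posteriors and the estimates converge when the two discretizations are refined independently. This is called \emph{discretization invariance} \cite{LSS}, and it is hard to combine with the preservation of edges. Lassas and Siltanen \cite{LS} showed that the one-dimensional total variation prior either diverges or becomes Gaussian.

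Hierarchical Gaussian priors \cite{CS} are one response. Helin \cite{He} constructed such a prior on the circle by imitating the Ambrosio--Tortorelli approximation \cite{AT}, with a parameter $\epsilon$ for the width of an edge. He proved discretization invariance for fixed $\epsilon$ and observed numerically that the CM estimates sharpen when $\epsilon$ decreases. The limit $\epsilon\to0$ was left open, with the expectation that the mesh has to be coupled to $\epsilon$. Helin and Lassas \cite{HL}, still in dimension one, obtained Mumford--Shah minimizers as limits of the maximum a posteriori (MAP) estimates. This needs a mesh-dependent scaling of the prior and the noise, and with the scaling of \cite{He} the MAP problems diverge. Other approaches include Besov and random tree priors \cite{LSS,KLSS}, Cauchy difference priors \cite{MRHL}, level set and phase field priors \cite{DDEHS} and spanning tree priors \cite{Ev}. We are not aware of an earlier theorem which identifies limits of CM estimates with Mumford--Shah minimizers in dimension two or higher.

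We use the two-step structure of \cite{He}, but our auxiliary variable is the simplest line process. Each face of a grid of spacing $1/N$ is intact with probability $p$ and broken otherwise, and $1/N$ takes the role of $\epsilon$. Inside the cells the unknown has its own discretization level $n$, the case $n=0$ being an ordinary pixel model. The measurement has the level $k$. The covariances of the prior and of the noise are both divided by $N^{d-1}$. For every $d\geq2$ and every $p<1$ above the percolation threshold we prove the following.
\begin{itemize}
\item[(i)] For fixed $N$ the model is discretization invariant in $n$ and $k$.
\item[(ii)] As $N\to\infty$ the prior satisfies a large deviation principle with speed $N^{d-1}$, and the rate function is an anisotropic Mumford--Shah functional.
\item[(iii)] As $N,k\to\infty$, with $n$ fixed or tending to infinity at any rate, the posterior concentrates on the minimizers of this functional plus the data misfit. If the minimizer is unique, the CM estimates converge to it in $L^2$.
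\end{itemize}
The first statement is elementary, and the other two are our main results. Uniqueness is generic when $A$ is injective.

The parameter $p$ is fixed, so this is not a zero temperature limit. A positive fraction of the faces is broken everywhere, and the entropy of the line process is of order $N^d$, far more than the cost $N^{d-1}$ of an edge. Hence the result does not follow from a $\Gamma$-limit of the log-density. Such limits are known for regular lattices \cite{Ch}, for typical realizations of random media \cite{BP,CDSZ} and for random graphs \cite{CCS}. Here the edges come from atypical realizations, and their energy is the logarithm of a probability. At positive temperature, bulk energies have been derived as rate functions of volume order \cite{KL,CGR}, and cracks have been analyzed in one-dimensional chains \cite{JKST}. A pure surface energy appears in the Wulff construction for percolation \cite{ACC,Ce}. In (ii) a bulk energy and a free discontinuity set compete at the same order.

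Several ingredients of the proof are borrowed. We use the block renormalization of Pisztora \cite{Pi} and stochastic two-scale convergence in the spirit of \cite{ZP}. The truncation in Lemma~\ref{cell} is familiar from degenerate homogenization, see \cite{NSS}. The idea of completing an approximate cut at a small entropic price is taken from Cerf \cite{Ce}. They are tied together by Proposition~\ref{extension}, which separates the macroscopic cracks from the ubiquitous small defects, simultaneously for all functions and outside an event negligible at surface order.

The model and the theorems are stated in Section 2. Section 3 treats a fixed grid. In Section 4 we study the line process, and in Section 5 we deduce (ii) and (iii). Section 6 applies the results to deblurring and tomography and discusses their scope.

\section{General setting}

Let $d\ge2$, $\T^d=\R^d/\Z^d$ and $\square=(0,1)^d$. We write $\norm{\cdot}$ for the norm of $L^2=L^2(\T^d)$ and $H^t$ for the Sobolev spaces on $\T^d$. The letters $C$ and $c$ denote positive constants that do not depend on $N$.

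A \emph{bond} $b=(x,i)$ of $\Z^d$ or of $\Z_N^d=(\Z/N\Z)^d$ joins the sites $x$ and $x+e_i$. We say that it is \emph{based} at $x$ and put $\nabla_bw=w(x+e_i)-w(x)$. A \emph{configuration} $v$ assigns to each bond the value $1$ (\emph{open}) or $0$ (\emph{closed}). For a set $S$ of sites, $\partial S$ is the set of bonds with exactly one endpoint in $S$. With $p_c$ the critical probability of bond percolation on $\Z^d$, we fix
\[
p_c<p<1,\qquad\beta>0,\qquad1<q<2,
\]
and for $N\ge3$ we abbreviate
\[
\lambda=N^{d-1},\qquad\eta=N^{-q}.
\]

\subsection{The prior and the measurement}

Divide $\T^d$ into the cells $\square_x=N^{-1}(x+\square)$, $x\in\Z_N^d$. Functions on $\Z_N^d$ are identified with functions that are constant on the cells. A bond $b$ corresponds to the face $f_b$ between two cells, and closed bonds correspond to broken faces.

Let $Y_0$ be the constant functions on $\square$ and $Y_\infty=H^1(\square)$. For $1\le n<\infty$ let $Y_n$ consist of the continuous functions that are multilinear on the dyadic subcubes of side $2^{-n}$. Denote by $X_{N,n}$ the space of functions whose restriction to each cell is a rescaled element of $Y_n$. Writing $[w]$ for the jump across a face, put
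\begin{align*}
D_N(w,v)&=\sum_x\int_{\square_x}|\nabla w|^2+N\sum_b(\eta+v_b)\int_{f_b}[w]^2\,d\Hd,\\
E_N(w,v)&=D_N(w,v)+\beta\norm w^2 .
\end{align*}
For $n=0$ this reads $D_N(w,v)=N^{2-d}\sum_b(\eta+v_b)|\nabla_bw|^2$.

\begin{definition}
Let $V$ be the random configuration on $\Z_N^d$ whose bonds are open independently with probability $p$. Given $V=v$, let $U_{N,n}$ be the centered Gaussian random variable with Cameron--Martin space $X_{N,n}$ and squared Cameron--Martin norm $\lambda E_N(\cdot,v)$.
\end{definition}

For $n<\infty$ the conditional density is thus $c(v)\exp(-\frac\lambda2E_N(w,v))$. Concerning the measurement we assume the following.
\begin{itemize}
\item[(i)] The operator $A:H^{-s}\to H$ is bounded and linear, where $H$ is a real separable Hilbert space and
\begin{equation}\label{scond}
\tfrac d2-1<s<\tfrac d2,\qquad q(d-2s)<2(d-1).
\end{equation}
\item[(ii)] The $P_k$ are orthogonal projections of finite rank in $H$ which converge strongly to $P_\infty=I$.
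\item[(iii)] The noise $\Ec$ is Gaussian white noise in $H$, independent of $(U_{N,n},V)$.
\end{itemize}
The last inequality in \eqref{scond} is automatic if $d\ge3$ or $s\ge\frac12$, and otherwise it holds for $q$ close to $1$. The computational model is
\[
M=P_k\big(AU_{N,n}+\lambda^{-1/2}\Ec\big).
\]
We fix $m\in H$, for instance $m=Au^\dagger$ with a true image $u^\dagger$, and evaluate the posterior distribution of $U_{N,n}$ at the data $P_k(m+\lambda^{-1/2}\Ec)$. Denote this measure by $\mathcal P_{N,k,n}$ and its mean by $u^{CM}_{N,k,n}$. Explicit formulas are given in Section 3. Convergence in probability refers to the noise in the data.

\subsection{The effective coefficients}

Let $Y_n^0$ be the functions in $Y_n$ with mean zero, normed by $|\psi|=\norm{\nabla\psi}_{L^2(\square)}$. For a family $\psi=(\psi_x)$ in $Y_n^0$, let $[\psi]_{x,i}$ be the trace of $\psi_{x+e_i}$ on $\{y_i=0\}$ minus the trace of $\psi_x$ on $\{y_i=1\}$. For a function $F$ on the bonds and weights $\omega$ set
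\[
W_x(F,\psi,\omega)=|\psi_x|^2+\sum_{i=1}^d\omega_{x,i}\norm{F_{x,i}+[\psi]_{x,i}}^2_{L^2((0,1)^{d-1})}.
\]
Every $w\in X_{N,n}$ can be written on $\square_x$ as $\bar w(x)+N^{-1}\psi_x(N\cdot-x)$, and then
\begin{equation}\label{DW}
D_N(w,v)=N^{-d}\sum_xW_x(N\nabla\bar w,\psi,v+\eta).
\end{equation}
The trace and Poincar\'e inequalities on $\square$ give
\begin{equation}\label{pixel}
D_N(\bar w,v)+N^2\norm{w-\bar w}^2\le CD_N(w,v).
\end{equation}

Let now $\omega$ be percolation with parameter $p$ on $\Z^d$, and let $\theta_x$ denote the shifts. Identify $\xi\in\R^d$ with the function $(x,i)\mapsto\xi_i$. With $\Lambda_R=\{0,\dots,R-1\}^d$ and $\Lambda_R^\circ=\{1,\dots,R-1\}^d$ define
\[
e_{n,R}(\xi,\omega)=\inf\sum_{x\in\Lambda_R}W_x(\xi+\nabla\phi,\psi,\omega),
\]
where $\phi:\Z^d\to\R$ and $\psi:\Z^d\to Y_n^0$ vanish outside $\Lambda_R^\circ$. Tiling a large box by small ones shows that $R^{-d}\,\E e_{n,R}(\xi,\omega)$ converges to its infimum over $R$. The limit is a quadratic form in $\xi$ with the symmetries of the cube, so
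\begin{equation}\label{sigma}
\lim_{R\to\infty}R^{-d}\,\E e_{n,R}(\xi,\omega)=\sigma_n|\xi|^2 .
\end{equation}
Interchanging two infima gives $\sigma_n\downarrow\sigma_\infty$, and the trace inequality gives $\sigma_\infty\ge c\sigma_0$. The number $\sigma_0$ is the usual effective conductivity of percolation. It is positive for $p>p_c$, see \cite{AD} and \cite[Thm.~C.1]{Gu}.

Next let $Q\subset\R^d$ be a closed cube of any orientation, with center $z$, side $L$ and a distinguished unit face normal $\nu$. Put $\mathbb H_Q=\{x\in\Z^d:(x-z)\cdot\nu\ge0\}$, and let $Q^\circ$ be the points of $Q$ at distance more than $2$ from its boundary. A \emph{cut} of $Q$ is the set of those bonds of $\partial S$ that are contained in $Q$, where $S\subset\Z^d$ coincides with $\mathbb H_Q$ outside $Q^\circ$. Let $\Sep(Q)$ be the event that some cut of $Q$ consists of closed bonds. Then
\begin{equation}\label{tau}
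a(Q):=-L^{1-d}\log\Pro(\Sep(Q))\longrightarrow\tau(\nu)\qquad(L\to\infty)
\end{equation}
uniformly over the cubes with normal $\nu$. Indeed, pack integer translates of $Q$ along the middle plane of a larger cube $Q'$ of side $L'$, and close the bonds near this plane that leave the translates of $Q^\circ$. The Harris inequality \cite[Thm.~2.4]{Gr} gives $a(Q')\le a(Q)+C/L+CL/L'$, which implies \eqref{tau}. The limit is the \emph{surface tension} of percolation. For $p_c<p<1$ it is the restriction of a norm to the unit sphere \cite[Ch.~11]{Ce}.

\subsection{The limit functional and the main results}

We refer to \cite{AFP} for the space $GSBV$ of functions whose truncations are special functions of bounded variation. Such a function has an approximate gradient $\nabla u$ and a countably rectifiable jump set $J_u$, with normal $\nu_u$ and one-sided approximate limits $u^+>u^-$ in $[-\infty,\infty]$. Let
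\[
\Xc=\{u\in L^2\cap GSBV(\T^d):\nabla u\in L^2,\ \Hd(J_u)<\infty\}.
\]
In all limits $N\to\infty$ the levels $n=n(N)$ and $k=k(N)$ are arbitrary sequences, possibly infinite, such that
\begin{equation}\label{levels}
n(N)\to n_*\in\{0,1,\dots,\infty\},\qquad k(N)\to\infty .
\end{equation}

\begin{definition}
With $\sigma=\sigma_{n_*}$, define for $u\in\Xc$
\[
\Sc(u)=\int_{J_u}\tau(\nu_u)\,d\Hd,\qquad\MS(u)=\frac\sigma2\int_{\T^d}|\nabla u|^2+\Sc(u),
\]
and $\Ic(u)=\MS(u)+\frac\beta2\norm u^2$. Outside $\Xc$ put $\MS=\Ic=\infty$. Let $\Mc$ be the set of minimizers of $\Ic(u)+\frac12\norm{Au-m}_H^2$.
\end{definition}

We can now state the results. Theorem~\ref{invariance} is proved in Section 3, and the other two in Section 5.

\begin{theorem}\label{invariance}
Fix $N$ and let $k,n\to\infty$ independently. Then $U_{N,n}\to U_{N,\infty}$ in distribution in $H^{-s}$. Moreover, in probability, $\mathcal P_{N,k,n}\to\mathcal P_{N,\infty,\infty}$ weakly on $H^{-s}$ and $u^{CM}_{N,k,n}\to u^{CM}_{N,\infty,\infty}$ in $L^2$.
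\end{theorem}

\begin{theorem}\label{ldp}
Assume \eqref{levels}. The sublevel sets of $\Ic$ are compact in $H^{-s}$, and for every Borel set $B\subset H^{-s}$
\[
-\inf_{\operatorname{int}B}\Ic\le\liminf_{N\to\infty}\frac{\log\Pro(U_{N,n}\in B)}{N^{d-1}}
\le\limsup_{N\to\infty}\frac{\log\Pro(U_{N,n}\in B)}{N^{d-1}}\le-\inf_{\overline B}\Ic .
\]
\end{theorem}

\begin{theorem}\label{cm}
Assume \eqref{levels}. For every $m\in H$ the set $\Mc$ is not empty, and as $N\to\infty$
\[
\int\dist_{H^{-s}}(u,\Mc)^2\,d\mathcal P_{N,k,n}(u)\to0,\qquad
\dist_{L^2}\big(u^{CM}_{N,k,n},\operatorname{conv}\Mc\big)\to0
\]
in probability. In particular, if $\Mc=\{u_*\}$, then $\|u^{CM}_{N,k,n}-u_*\|\to0$ in probability.
\end{theorem}

\begin{remark}\label{nogo}
For a large class of priors a discontinuous CM estimate can only arise as a limit. Suppose that the law of $U$ is translation invariant with $\E\norm U^2<\infty$, as in \cite{He}, and that the posterior has a bounded density $\varrho$ with respect to the prior. The Fourier coefficients $U_j$ are orthogonal random variables, so Bessel's inequality gives $\sum_j|\E(\varrho U_j)|\le(\E\varrho^2\,\E\norm U^2)^{1/2}$. Hence the CM estimate is continuous.
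\end{remark}

We close the section with two known results on $\Xc$. The first is Ambrosio's theorem \cite[Thms.~4.36 and 5.22]{AFP}, the second part of which is applied to truncations.

\begin{lemma}\label{ambrosio}
Let $z_j\in GSBV(\T^d)$ and suppose that $\norm{z_j}_{L^1}$, $\norm{\nabla z_j}_{L^{3/2}}$ and $\Hd(J_{z_j})$ are bounded. Then a subsequence converges almost everywhere to some $u\in GSBV(\T^d)$, with $\nabla z_j\to\nabla u$ weakly in $L^{3/2}$ and
\[
\int_{J_u\cap O}\tau(\nu_u)\,d\Hd\le\liminf_{j\to\infty}\int_{J_{z_j}\cap O}\tau(\nu_{z_j})\,d\Hd
\]
for all open sets $O$.
\end{lemma}

A sequence that is bounded in $L^2$ and converges in measure also converges in $L^1$, weakly in $L^2$ and in $H^{-s}$. Thus the sublevel sets of $\Ic$ are compact in $L^1$ and in $H^{-s}$, and $\Mc$ is nonempty and bounded in $L^2$.

We call $(u,\Sigma)$ a \emph{polyhedral pair} if $\Sigma\subset\T^d$ is a finite union of closed $(d-1)$-simplices and $u$ is smooth outside $\Sigma$, with bounded derivatives of order at most two.

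\begin{lemma}\label{density}
For $u\in\Xc$ there are polyhedral pairs $(u_j,\Sigma_j)$ such that $u_j\to u$ and $\nabla u_j\to\nabla u$ in $L^2$ and $\limsup\int_{\Sigma_j}\tau(\nu_{\Sigma_j})\,d\Hd\le\Sc(u)$.
\end{lemma}

\begin{proof}
After a truncation and a translation we may assume that $u$ is bounded and that $\Hd(J_u\cap\partial\square)=0$. Extend $u$ periodically. The theorem of Cortesani and Toader \cite[Thm.~3.1]{CT} gives uniformly bounded piecewise smooth functions $u_j$ on $(-1,2)^d$, with polyhedral singular sets $\Sigma_j$ and with the stated convergence, such that
$\limsup\int_{\Sigma_j\cap\overline O}\tau\le\int_{J_u\cap\overline O}\tau$ for $O=(-\delta,1+\delta)^d$. Take $\chi\in C_c^\infty(O)$ whose integer translates sum to one, and periodize $\chi u_j$. Since $\int_{J_u\cap\overline O}\tau\to\Sc(u)$ as $\delta\to0$, a diagonal sequence has the required properties.
\end{proof}

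\section{The continuous prior model and its discretization}

Let $X_v$ be the Hilbert space $X_{N,\infty}$ with the squared norm $E_N(\cdot,v)$. This norm is smallest when $v\equiv0$.

\begin{lemma}\label{trace}
There are numbers $\kappa_N\to0$ such that, for all $v$, the squared Hilbert--Schmidt norm of the embedding $X_v\to H^{-s}$ is at most $\lambda\kappa_N$.
\end{lemma}

\begin{proof}
Let $E_N(w,v)\le1$. The faces have total area $dN$, so by the Cauchy--Schwarz inequality the total variation of $w$ is at most $C\eta^{-1/2}$. Hence the Fourier coefficient of $w$ with index $j\in\Z^d$ is bounded by $C\min(1,\eta^{-1/2}|j|^{-1})$. The squared Hilbert--Schmidt norm is therefore at most
\[
C\sum_{j\in\Z^d}(1+|j|)^{-2s}\min(1,\eta^{-1}|j|^{-2})\le C\eta^{s-d/2},
\]
and this is $o(\lambda)$ by \eqref{scond}.
\end{proof}

In particular, $U_{N,n}$ is a well-defined random variable in $H^{-s}$ also for $n=\infty$, and
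\begin{equation}\label{small}
\E\big(\norm{U_{N,n}}^2_{H^{-s}}\,\big|\,V=v\big)\le\kappa_N .
\end{equation}

Let $\Pi_v$ be the orthogonal projection of $X_v$ onto $X_{N,n}$. Then $T_v=P_kA\Pi_v:X_v\to H$ is a Hilbert--Schmidt operator, so $y_v=T_v^*(m+\lambda^{-1/2}\Ec)$ belongs to $X_v$ almost surely. Given $V=v$ the model is linear and Gaussian, and we can use the standard formulas for such models, see e.g.\ \cite{LPS,LSS}. They show that $\mathcal P_{N,k,n}$ is a mixture of Gaussian measures. The component $v$ has the covariance $\lambda^{-1}(I+T_v^*T_v)^{-1}\Pi_v$ relative to $X_v$ and the mean $u_v=(I+T_v^*T_v)^{-1}y_v$. This mean is the minimizer over $X_{N,n}$ of
\begin{equation}\label{Fv}
\mathcal F_v(w)=\tfrac12E_N(w,v)+\tfrac12\norm{P_kAw}_H^2-\langle P_kAw,m+\lambda^{-1/2}\Ec\rangle_H .
\end{equation}
The weights of the mixture and the CM estimate are
\begin{equation}\label{weights}
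\pi(v)\propto\frac{\Pro(V=v)\,e^{-\lambda\mathcal F_v(u_v)}}{\det(I+T_v^*T_v)^{1/2}},\qquad
u^{CM}_{N,k,n}=\sum_v\pi(v)u_v .
\end{equation}

\begin{proof}[Proof of Theorem \ref{invariance}]
For fixed $N$ there are finitely many $v$. For each of them $\Pi_v\to I$ strongly, because the spaces $Y_n$ increase and their union is dense. By Lemma~\ref{trace}, $T_v\to A$ in the Hilbert--Schmidt norm. Thus the determinants converge, and $y_v$ and $u_v$ converge in $X_v$ in mean square. Since $\mathcal F_v(u_v)=-\frac12\langle y_v,u_v\rangle_{X_v}$, the weights and the CM estimates converge in probability. Finally, $\Pi_v$ and $(I+T_v^*T_v)^{-1/2}\Pi_v$ converge as Hilbert--Schmidt operators from $X_v$ to $H^{-s}$. Applying them to a white noise in $X_v$ shows that the centered Gaussian components of the prior and of the posterior converge weakly.
\end{proof}

\section{The line process}

\subsection{Extension across the closed bonds}

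The energy gives no uniform control of the gradient on closed bonds. We first recover such a control, apart from a set of surface order, by adding a constant to the function on each open cluster.

Configurations on $\Z_N^d$ are extended periodically to $\Z^d$. A function of the configuration is \emph{local} if it depends on finitely many bonds. For a dyadic cube $Q\subset[0,1)^d$, we write $\langle\cdot\rangle_Q$ for the average over the sites $x$ with $x/N\in Q$.

\begin{proposition}\label{extension}
There is $C=C(d,p)$ with the following property. For every $\Theta\ge1$ and all large $N$ there is a set $G_N$ of configurations with $\Pro(V\notin G_N)\le e^{-\Theta\lambda}$. Each $v\in G_N$ has a set $Z$ of at most $C\Theta\lambda$ closed bonds such that to every $w:\Z_N^d\to\R$ there corresponds $\hat w:\Z_N^d\to\R$ with
\begin{itemize}
\item[(i)] $\nabla_b\hat w=\nabla_bw$ for all open bonds $b$,
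\item[(ii)] $\sum_{b\notin Z}|\nabla_b\hat w|^{3/2}\le CN^{d/4}\big(\sum_bv_b|\nabla_bw|^2\big)^{3/4}$,
\item[(iii)] $\sum_x|\hat w(x)-w(x)|\le C\log N\sum_b|\nabla_bw|$.
\end{itemize}
Moreover, if $v_N\in G_N$, then for every dyadic cube $Q$ and every local function $g$
\begin{equation}\label{generic}
\langle g(\theta_xv_N)\rangle_Q\to\E g(\omega).
\end{equation}
\end{proposition}

\begin{proof}
Distances in this proof refer to the maximum norm.

\emph{Step 1: good and bad blocks.} Divide $\Z_N^d$ into a product grid of blocks with sides between $K$ and $2K$. Call a site \emph{large} if its open cluster has diameter at least $K$. A block is \emph{good} if
\begin{itemize}
\item[(a)] every site within distance $K$ of the block is within distance $K$ of a large site, and
\item[(b)] any two large sites within distance $2K$ of the block are joined by an open path that stays within distance $4K$ of the block.
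\end{itemize}
Otherwise it is \emph{bad}. The probability of being bad tends to zero as $K\to\infty$, uniformly in $N\ge100K$. For (a) this follows from the existence of an infinite cluster in $\Z^d$. For (b) we use that, with probability tending to one, the configuration restricted to a cube of side $9K$ has exactly one open cluster of diameter at least $K$, see \cite{Pi} and \cite[Sect.~7.4]{Gr}.

The state of a block depends only on the bonds within distance $4K$. Hence $l$ given blocks are all bad with probability at most $\vartheta^l$, where $\vartheta\to0$ as $K\to\infty$. Call two blocks adjacent if their distance is one. At most $C_d^l$ connected sets of $l$ blocks contain a given block, and we fix $K$ so that $eC_d\vartheta\le e^{-d}$.

Let $\Cc$ run over the connected components of the bad blocks, and let $0\le h(l)\le l$. Expanding the product $\prod_\Cc\big(1+(e^{h(|\Cc|)}-1)\big)$ and summing over all families of disjoint connected sets, we obtain
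\[
\E\exp\sum_\Cc h(|\Cc|)\le\exp\Big(N^d\sum_{l\ge1}(e^{h(l)}-1)(C_d\vartheta)^l\Big).
\]
Put $\ell=\log N$. For $h(l)=l\mathbf 1_{l>\ell}$ the right side is at most $e^2$. For $h(l)=l^7\ell^{-6}\mathbf 1_{l\le\ell}$ we have $e^{h(l)}-1\le l^7\ell^{-6}e^l$, and the right side is at most $\exp(C_1N^d\ell^{-6})$. By Markov's inequality,
\begin{equation}\label{clusters}
\sum_{|\Cc|>\ell}|\Cc|\le2\Theta\lambda\qquad\text{and}\qquad\sum_{|\Cc|\le\ell}|\Cc|^7\le(C_1+1)N^d
\end{equation}
outside an event of probability $e^{2-2\Theta\lambda}+\exp(-N^d\ell^{-6})$.

Enumerate the pairs $(Q,g)$ in which $g$ is the indicator of a cylinder event. By Hoeffding's inequality, a fixed deviation in \eqref{generic} has probability at most $Ce^{-cN^d}$. Thus, if $l_N\to\infty$ slowly enough, the first $l_N$ averages are within $1/l_N$ of their limits outside an event of probability $\exp(-N^{d-1/2})$. We define $G_N$ by this condition together with \eqref{clusters}.

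\emph{Step 2: small open clusters.} In every open cluster of diameter less than $K$ choose a site $x_0$. If there is a large site within distance $K$ of $x_0$, choose one, say $y_0$, and add the constant $w(y_0)-w(x_0)$ to $w$ on the cluster. The resulting function $\tilde w$ satisfies (i), and
\begin{equation}\label{tilde1}
\sum_x|\tilde w(x)-w(x)|+\sum_b|\nabla_b\tilde w|\le C\sum_b|\nabla_bw| .
\end{equation}
If $b$ is based in a good block, then by (a) and (b) the difference $\nabla_b\tilde w$ is a sum of increments of $w$ along at most three open paths within distance $4K$ of the block. Call a bond \emph{regular} if it is open or based in a good block. It follows that
\begin{equation}\label{tilde2}
\sum_{b\text{ regular}}|\nabla_b\tilde w|^2\le C\sum_bv_b|\nabla_bw|^2 .
\end{equation}

\emph{Step 3: small bad components.} Let $\Gamma_\Cc$ be the set of closed bonds based in $\Cc$, and let $Z$ be the union of the $\Gamma_\Cc$ with $|\Cc|>\ell$. Then $|Z|\le C\Theta\lambda$ by \eqref{clusters}.

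Now let $|\Cc|\le\ell$. Denote by $\Gamma'_\Cc$ the bonds outside $\Gamma_\Cc$ that lie on a common unit square with a bond of $\Gamma_\Cc$. They are regular, since they are based in $\Cc$ or in adjacent blocks. Let $I_\Cc\subset\R$ be the union of the intervals between $\tilde w(x)$ and $\tilde w(y)$, where $x,y$ are the endpoints of a bond in $\Gamma'_\Cc$, and put $h_\Cc(t)=\int_0^t\mathbf 1_{\R\setminus I_\Cc}$. Then $\nabla h_\Cc(\tilde w)=0$ on $\Gamma_\Cc'$. Consequently $\mathbf 1_{\Gamma_\Cc}\nabla h_\Cc(\tilde w)$ has zero circulation around every unit square. It is supported in a cube of side $C\ell<N/2$. Since $d\ge2$, it is the gradient of a function $g_\Cc$ that vanishes outside this cube. Define
\[
\hat w=\tilde w-\sum_{|\Cc|\le\ell}g_\Cc .
\]
The gradient is unchanged on regular bonds, so (i) holds. Summation along lines in the direction $e_1$ gives $\sum_x|g_\Cc(x)|\le C\ell\sum_{b\in\Gamma_\Cc}|\nabla_b\tilde w|$, and with \eqref{tilde1} this proves (iii).

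The function $t-h_\Cc(t)$ has oscillation $|I_\Cc|$. Hence $|\nabla_b\hat w|\le\sum_{b'\in\Gamma'_\Cc}|\nabla_{b'}\tilde w|$ for $b\in\Gamma_\Cc$, and
\[
\sum_{b\in\Gamma_\Cc}|\nabla_b\hat w|^{3/2}\le C|\Cc|^{7/4}\Big(\sum_{b\in\Gamma'_\Cc}|\nabla_b\tilde w|^2\Big)^{3/4}.
\]
Each bond belongs to boundedly many $\Gamma'_\Cc$. We sum over $\Cc$ and use H\"older's inequality, \eqref{clusters} and \eqref{tilde2}. The regular bonds are estimated by H\"older's inequality and \eqref{tilde2} directly. This proves (ii).
\end{proof}

In the next two subsections $\Theta$ is fixed. For $v\in G_N$ and $w\in X_{N,\infty}$ we write $\hat w$ for the function associated with the cell averages $\bar w$. We put $F_b=N\nabla_b\hat w$ for $b\notin Z$ and $F_b=0$ for $b\in Z$. By \eqref{pixel}, $\sum_b|\nabla_b\bar w|\le C\lambda\eta^{-1/2}D_N(w,v)^{1/2}$. Therefore
\begin{equation}\label{Fbound}
\begin{gathered}
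N^{-d}\sum_b|F_b|^{3/2}\le CD_N(w,v)^{3/4},\\
\norm{\hat w-w}_{L^1}\le CN^{q/2-1}(\log N)\,D_N(w,v)^{1/2}.
\end{gathered}
\end{equation}
The factor in the second line tends to zero because $q<2$.

\subsection{Compactness and the bulk energy}

The gradient $F$ is not known to be square integrable. We therefore need the following form of the cell problem.

\begin{lemma}\label{cell}
Let $F_{x,i}(\omega)=F_{0,i}(\theta_x\omega)$ and $\psi_x(\omega)=\psi_0(\theta_x\omega)\in Y_n^0$ be stationary fields. Suppose that $F$ is integrable with mean $\xi$ and is almost surely a gradient on $\Z^d$. Then $\E W_0(F,\psi,\omega)\ge\sigma_n|\xi|^2$.
\end{lemma}

\begin{proof}
We may assume that the left side is finite. Then $|\psi_0|$ and $\omega_bF_b$ are square integrable. Write $F-\xi=\nabla\chi$, and let $c_R$ be the average of $\chi$ over $\Lambda_R$. We claim that
\begin{equation}\label{sublinear}
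R^{-d-1}\,\E\sum_{x\in\Lambda_R}|\chi(x)-c_R|\to0 .
\end{equation}
Indeed, let $\chi^l(x)$ be the average of $\chi$ over $x+\Lambda_l$. Then $\E|\chi(x)-\chi^l(x)|\le Cl$, and $\E|\nabla_b\chi^l|\to0$ as $l\to\infty$ by the mean ergodic theorem. The discrete $L^1$ Poincar\'e inequality for $\chi^l$ gives \eqref{sublinear}.

Fix a small $\delta>0$, and let $\chi_R$ be the truncation of $\chi-c_R$ to $[-\delta^2R,\delta^2R]$. Choose a cutoff $0\le\zeta\le1$ supported in $\Lambda_R^\circ$, equal to one on $[\delta R,(1-\delta)R]^d$ and with $|\nabla\zeta|\le C/(\delta R)$. We test $e_{n,R}$ with $\phi=\zeta\chi_R$ and $\psi\mathbf 1_{\Lambda_R^\circ}$. On each bond
\[
\xi+\nabla\phi=F-a(F-\xi)+O(\delta),\qquad0\le a\le1 .
\]
Call $x\in\Lambda_R$ exceptional if $\zeta<1$ or the truncation is active at one of the sites $x,x+e_1,\dots,x+e_d$. At the other sites $a=0$, and the contribution is at most $(1+\delta)W_x(F,\psi,\omega)+C\delta$. At an exceptional site it is at most
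\[
C\Big(1+|\xi|^2+|\psi_x|^2+\sum_i\big(|\psi_{x+e_i}|^2+\omega_{x,i}F_{x,i}^2\big)\Big).
\]
These variables are integrable and identically distributed, hence uniformly integrable. By \eqref{sublinear} the expected fraction of exceptional sites is at most $C\delta+o(1)$. We let $R\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proposition}\label{bulk}
Let $0\le n\le\infty$ be fixed, and let $N$ tend to infinity along a sequence. Suppose that $v_N\in G_N$, $w_N\in X_{N,n}$ and $\sup E_N(w_N,v_N)<\infty$. Then $(w_N)$ is relatively compact in $L^1$. If $w_N\to u$ in $L^1$, then $u\in\Xc$ and
\[
\sigma_n\int|\nabla u|^2\le\liminf D_N(w_N,v_N).
\]
\end{proposition}

\begin{proof}
Let $\psi_N$, $\hat w_N$ and $F_N$ be associated with $w_N$. If no bond between two corners of $x+\overline\square$ belongs to $Z$, let $z_N$ on $\square_x$ be the multilinear interpolation of the values of $\hat w_N$ at these corners. On the remaining $O(\lambda)$ cells put $z_N=\hat w_N(x)$. Then $z_N$ jumps only on the boundaries of the latter cells, so $\Hd(J_{z_N})$ is bounded. By \eqref{Fbound}, $\nabla z_N$ is bounded in $L^{3/2}$ and $\norm{z_N-w_N}_{L^1}\to0$. Lemma~\ref{ambrosio} and the $L^2$ bound on $w_N$ give the compactness. They also show that a limit $u$ lies in $L^2\cap GSBV$ with $\Hd(J_u)<\infty$.

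We may assume that $D_N(w_N,v_N)$ converges, and we pass to subsequences freely. Fix a dyadic cube $Q$, and let $\xi_Q$ be the average of $\nabla u$ over $Q$. On an interpolated cell, the mean of $\partial_iz_N$ is the mean of $F_N$ over the $2^{d-1}$ bonds in the direction $e_i$. Since $\nabla z_N\to\nabla u$ weakly, \eqref{Fbound} and H\"older's inequality give $\langle F_N(x,\cdot)\rangle_Q\to\xi_Q$.

Let $a_N(x)$ take values in a separable Hilbert space, with $\langle|a_N|^{3/2}\rangle_Q$ bounded. For local $g$ with values in the same space, \eqref{generic} implies
\[
\limsup\big|\langle a_N(x)\cdot g(\theta_xv_N)\rangle_Q\big|\le C(\E|g|^3)^{1/3}.
\]
By a diagonal argument and duality, there is $a\in L^{3/2}(\Pro)$ such that along a subsequence these averages converge to $\E(a\cdot g)$ for all local $g$. We call $a$ the two-scale limit. It is unaffected by discarding $o(N^d)$ sites. Hence it commutes with shifts, and it clearly commutes with bounded linear maps and with multiplication by local functions. The inequality $|a_N|^2\ge2a_N\cdot g-|g|^2$ and \eqref{generic} give
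\begin{equation}\label{lsc}
\E|a|^2\le\liminf\langle|a_N|^2\rangle_Q .
\end{equation}

Let $(F,\psi)$ be the stationary extension of the two-scale limit of $(F_N,\psi_N)$. The mean of $F$ is $\xi_Q$. The circulation of $F_N$ vanishes around all but $O(\lambda)$ unit squares, so $F$ is almost surely a gradient. On open bonds $F_N=N\nabla\bar w_N$. We apply \eqref{lsc} to $\psi_N$ and to $v_N(F_N+[\psi_N])$, and use Lemma~\ref{cell}. This yields
\[
\sigma_n|\xi_Q|^2\le\E W_0(F,\psi,\omega)\le\liminf\langle W_x(N\nabla\bar w_N,\psi_N,v_N)\rangle_Q .
\]
Multiply by $|Q|$, sum over the dyadic cubes of one generation and use \eqref{DW}. The claim follows from Fatou's lemma as the generation tends to infinity.
\end{proof}

\subsection{The cost of an edge}

A function with bounded energy and a macroscopic jump produces cuts that are almost closed. The next lemma removes the word almost.

\begin{lemma}\label{closing}
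Let $\mathcal G$ be a family of sets of bonds of $\Z_N^d$, each of size at most $l$. Then
\begin{multline*}
\Pro(\text{some }\Gamma\in\mathcal G\text{ has at most }l'\text{ open bonds})\\
\le\Pro(\text{some }\Gamma\in\mathcal G\text{ is closed})\sum_{0\le i\le l'}\binom li\Big(\frac p{1-p}\Big)^i .
\end{multline*}
\end{lemma}

\begin{proof}
Consider the configurations $v$ for which the smallest number of open bonds in a member of $\mathcal G$ is exactly $i$. Choose a minimizing member, let $O$ be its set of open bonds, and obtain $v'$ by closing them. If $\Gamma\in\mathcal G$ is closed in $v'$, then its $v$-open bonds lie in $O$, and there are at least $i$ of them. Hence $O\subset\Gamma$. Thus each $v'$ arises from at most $\binom li$ configurations $v$, and $\Pro(V=v)=(\frac p{1-p})^i\,\Pro(V=v')$.
\end{proof}

\begin{proposition}\label{surface}
For $u\in\Xc$, $E_0<\infty$ and $r>0$, let $\mathcal A_N(u,r)$ be the event that $V\in G_N$ and that some $w\in X_{N,\infty}$ satisfies $E_N(w,V)\le E_0$ and $\norm{w-u}_{L^1}<r$. Then
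\[
\lim_{r\to0}\limsup_{N\to\infty}\lambda^{-1}\log\Pro(\mathcal A_N(u,r))\le-\Sc(u).
\]
\end{proposition}

\begin{proof}
We may assume that $\Sc(u)>0$. Let $0<S_0<\Sc(u)$, and choose $\gamma>0$ so that the integral of $\tau(\nu_u)$ over $J'=\{y\in J_u:u^+(y)>u^-(y)+3\gamma\}$ exceeds $S_0$. Let $\delta>0$ be small. The constants below may depend on $u,\gamma,E_0$ and $\Theta$, but not on $\delta$.

Consider the cubes of side $\rho$ centered at $y\in J'$ with normal $\nu_u(y)$. For almost every $y$, the integrals of $1$ and of $\tau(\nu_u)$ over the part of $J_u$ in the cube are asymptotic to $\rho^{d-1}$ and $\tau(\nu_u(y))\rho^{d-1}$. Moreover, $u$ converges in measure to $u^\pm(y)$ on the two rescaled halves. By Vitali's covering theorem there are finitely many disjoint closed cubes $Q_j$, with sides $\rho_j\le\delta$, normals $\nu_j$ and halves $Q_j^\pm$, and numbers $t_j$ such that
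\begin{gather}
\sum_j\tau(\nu_j)\rho_j^{d-1}>S_0,\qquad\sum_j\rho_j^{d-1}\le2\Hd(J_u),\label{cover}\\
|Q_j^+\cap\{u<t_j+2\gamma\}|+|Q_j^-\cap\{u>t_j-\gamma\}|\le\delta\rho_j^d .\notag
\end{gather}
Take $r=\gamma\delta\min_j\rho_j^d$ and put $L_j=N\rho_j$. Suppose that $\mathcal A_N(u,r)$ occurs with the function $w$, and that $N$ is large. By \eqref{Fbound} and Chebyshev's inequality, for every $t\in(t_j,t_j+\gamma)$ the set $\{\hat w>t\}$ differs from $\mathbb H_{NQ_j}$ at no more than $3\delta L_j^d$ sites of $NQ_j$.

A bond $b$ belongs to $\partial\{\hat w>t\}$ for a set of $t$ of length $|\nabla_b\hat w|$. Hence we can choose one of the above level sets, $S_j$, so that $\partial S_j\setminus Z$ has at most $(\gamma N)^{-1}\sum_{b\subset NQ_j}|F_b|$ bonds in $NQ_j$. By H\"older's inequality, \eqref{Fbound} and \eqref{cover}, the sum of these numbers is at most
\begin{equation}\label{few}
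C\lambda\Big(\sum_j\rho_j^d\Big)^{1/3}\le C\delta^{1/3}\lambda .
\end{equation}

We next correct the boundary values. Between $(NQ_j)^\circ$ and the concentric cube of side $(1-\sqrt\delta)L_j$ there are at least $c\sqrt\delta L_j$ disjoint cubical shells of width $4$. One of them contains at most $C\sqrt\delta L_j^{d-1}$ sites at which $S_j$ and $\mathbb H_{NQ_j}$ differ. Let $S_j'$ agree with $S_j$ inside the middle surface of this shell and with $\mathbb H_{NQ_j}$ outside it. Then $S_j'$ defines a cut $\Gamma_j$ of $NQ_j$. A bond of $\Gamma_j\setminus\partial S_j$ either has an endpoint among the sites just counted, or belongs to $\partial\mathbb H_{NQ_j}$ and lies within distance $\sqrt\delta L_j$ of the boundary of $NQ_j$. There are at most $C\sqrt\delta L_j^{d-1}$ such bonds.

With \eqref{few}, we see that $\Gamma=\bigcup_j\Gamma_j$ has at most $l'=C\delta^{1/3}\lambda$ bonds outside $Z$. The bonds of $Z$ are closed and $|Z|\le C\lambda$. So $\Gamma$ has at most $l'$ open bonds and at most $l=\lceil C\lambda\rceil$ bonds in total. Apply Lemma~\ref{closing} to the family of all unions of one cut of each $NQ_j$ that have size at most $l$. The binomial sum is at most $\exp(C\delta^{1/4}\lambda)$, and the cubes are disjoint. Therefore, by \eqref{tau} and \eqref{cover},
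\[
\Pro(\mathcal A_N(u,r))\le e^{C\delta^{1/4}\lambda}\prod_j\Pro(\Sep(NQ_j))\le e^{-(S_0-C\delta^{1/4})\lambda}
\]
for large $N$. Let $\delta\to0$ and then $S_0\to\Sc(u)$.
\end{proof}

\subsection{Construction of edges}

\begin{proposition}\label{recovery}
Let $n<\infty$ be fixed, $u\in\Xc$ and $r>0$. Let $\mathcal B_N$ be the event that some $w\in X_{N,n}$ satisfies
\[
\norm{w-u}<r\qquad\text{and}\qquad D_N(w,V)<\sigma_n\int|\nabla u|^2+r .
\]
Then $\liminf_{N\to\infty}\lambda^{-1}\log\Pro(\mathcal B_N)\ge-\Sc(u)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{density} it suffices to treat a polyhedral pair $(u,\Sigma)$, with $\int_\Sigma\tau$ in place of $\Sc(u)$. Let $\delta>0$. Outside a set of dimension $d-2$, the set $\Sigma$ is locally a hyperplane. We can therefore choose finitely many disjoint closed cubes $Q_j$ such that $\Sigma\cap Q_j$ is the middle plane of $Q_j$ and $\Hd(\Sigma\setminus\bigcup_jQ_j)\le\delta$. The restrictions of $u$ to the two halves extend to Lipschitz functions $u_j^\pm$ on $Q_j$. We define $u=u_j^+$ on $\Sigma\cap Q_j$ and $u=0$ on the rest of $\Sigma$.

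Fix a large $L$. Cover the middle plane of each $NQ_j$, except for a rim of width $L$, by non-overlapping cubes $Q\subset NQ_j$ of side $L$ that are bisected by it and have the same normal. Let $\mathcal B_N'$ be the event that $\Sep(Q)$ holds for all these small cubes, and that every bond which meets $N\Sigma$ without being contained in a small cube is closed. For large $N$ the number of the latter bonds is at most $C(\delta+1/L)\lambda$, where $C$ depends only on $\Sigma$. By the Harris inequality and \eqref{tau}, we can choose $L$ so that for large $N$
\begin{equation}\label{crackprob}
\Pro(\mathcal B_N')\ge\exp\Big(-\lambda\int_\Sigma\tau(\nu_\Sigma)\,d\Hd-C\delta\lambda\Big).
\end{equation}

On $\mathcal B'_N$ let $S_Q$ be a set that defines a closed cut of $Q$. For $x\in Q^\circ$, $Q\subset NQ_j$, put $w_0(x)=u_j^+(x/N)$ if $x\in S_Q$ and $w_0(x)=u_j^-(x/N)$ otherwise. At all other sites put $w_0(x)=u(x/N)$. Since $S_Q=\mathbb H_Q$ outside $Q^\circ$, the first formula is valid on the whole of $Q$. An open bond contained in $Q$ does not belong to $\partial S_Q$. Any other open bond misses $N\Sigma$ and all the sets $Q^\circ$. Hence $|N\nabla_bw_0|\le C$ on every open bond. Also, $w_0$ is bounded, and $\norm{w_0-u}\to0$ uniformly on $\mathcal B'_N$.

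It remains to relax the energy in the bulk. Fix $R$ and consider the boxes $x+\Lambda_R\subset\Lambda_N$, $x\in R\Z^d$, at distance more than $dL+2$ from $N\Sigma$. They cover all but $O(\lambda)$ sites. On the bonds based in such a box, $N\nabla w_0=\xi_x+O(1/N)$ with $\xi_x=\nabla u(x/N)$. Since $n<\infty$, the infimum $e_{n,R}(\xi_x,\theta_xV)$ is attained at a pair $(\phi,\psi)$ which can be chosen linear in $\xi_x$, and thus bounded independently of $N$ and $V$. In each box we add $\phi/N$ to $w_0$ and use $\psi$ as the part with mean zero on the cells. This defines $w\in X_{N,n}$ with $\norm{w-w_0}=O(1/N)$, and only bonds based in the boxes are affected.

Among the other $O(\lambda)$ bonds, the open ones contribute $O(1/N)$ to $D_N$ and the closed ones $O(\eta N^{2-d}\lambda)=O(N^{1-q})$. As $q>1$, formula \eqref{DW} gives
\[
D_N(w,V)=N^{-d}\sum_xe_{n,R}(\xi_x,\theta_xV)+o(1)
\]
uniformly on $\mathcal B'_N$. Let $\mathcal B''_N$ be the event that the first term on the right is at most $\sigma_n\int|\nabla u|^2+r/2$. The summands are independent and bounded. By \eqref{sigma} and Chebyshev's inequality, $\Pro(\mathcal B_N'')\to1$ if $R$ is large. Since $e_{n,R}$ increases with the configuration, both $\mathcal B_N'$ and $\mathcal B_N''$ are decreasing events. The Harris inequality gives $\Pro(\mathcal B_N)\ge\Pro(\mathcal B_N')\Pro(\mathcal B_N'')$ for large $N$. We use \eqref{crackprob} and let $\delta\to0$.
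\end{proof}

\section{Convergence of the CM estimates}

Throughout this section we assume \eqref{levels}.

\subsection{A general variational limit}

Let $\Psi:L^2\to(-\infty,\infty]$ satisfy $\Psi(w)\ge\frac\beta2\norm w^2-C_0$ for some $C_0\geq0$, and put
\[
\Zc_N(\Psi)=\E\exp\Big(-\lambda\inf_{w\in X_{N,n}}\big(\tfrac12D_N(w,V)+\Psi(w)\big)\Big).
\]
Denote by $\underline\Psi$ the lower semicontinuous envelope of $\Psi$ with respect to the $L^1$ norm.

\begin{theorem}\label{laplace}
We have
\[
\limsup_{N\to\infty}\lambda^{-1}\log\Zc_N(\Psi)\le-\inf(\MS+\underline\Psi).
\]
If $\Psi$ is finite and continuous on $L^2$, then also
\[
\liminf_{N\to\infty}\lambda^{-1}\log\Zc_N(\Psi)\ge-\inf(\MS+\Psi).
\]
\end{theorem}

\begin{proof}
Fix $\Theta\ge1$ and the corresponding sets $G_N$. Call $(w,v)\in X_{N,n}\times G_N$ admissible if $\frac12D_N(w,v)+\Psi(w)\le\Theta$. Admissible pairs satisfy $E_N(w,v)\le E_0:=2(\Theta+C_0)$. Let $\mathcal K_N$ be the set of their first components, and let $\mathcal K$ be the set of all $L^1$ limits of sequences $w_j\in\mathcal K_{N_j}$ with $N_j\to\infty$.

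For large $N$ we have $X_{N,n}\subset X_{N,n_*}$. By Proposition~\ref{bulk}, every such sequence has a convergent subsequence and $\mathcal K\subset\Xc$. It follows by a diagonal argument that $\mathcal K$ is compact in $L^1$, and that every neighborhood of $\mathcal K$ contains $\mathcal K_N$ for large $N$.

Let $\delta>0$ and $u\in\mathcal K$, so that $\underline\Psi(u)\le\Theta$. There is $r=r(u)>0$ such that, for large $N$, all admissible pairs with $\norm{w-u}_{L^1}<r$ satisfy
\[
\tfrac12D_N(w,v)+\Psi(w)\ge\frac\sigma2\int|\nabla u|^2+\underline\Psi(u)-\delta .
\]
Otherwise a sequence converging to $u$ would contradict Proposition~\ref{bulk}. By Proposition~\ref{surface} we can decrease $r$ so that also $\Pro(\mathcal A_N(u,r))\le e^{-\lambda(\Sc(u)-\delta)}$ for large $N$. Cover $\mathcal K$ by finitely many of these balls, with centers $u_i$. For any configuration, either it is not in $G_N$, or the infimum in $\Zc_N(\Psi)$ is at least $\Theta$, or the infimum is approached by admissible pairs in one of the balls. Hence
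\[
\Zc_N(\Psi)\le e^{-\lambda(\Theta-C_0)}+e^{-\lambda\Theta}+\sum_ie^{-\lambda(\MS(u_i)+\underline\Psi(u_i)-2\delta)} .
\]
Letting $N\to\infty$, $\delta\to0$ and $\Theta\to\infty$ proves the first claim.

For the second claim fix $u\in\Xc$ and a finite $n'\le n_*$. Then $X_{N,n'}\subset X_{N,n}$ for large $N$. Proposition~\ref{recovery}, with $r\to0$, shows that the lower limit is at least $-\frac12\sigma_{n'}\int|\nabla u|^2-\Sc(u)-\Psi(u)$. Finally we take $n'=n_*$ or let $n'\to\infty$.
\end{proof}

\subsection{Large deviations of the prior distribution}

\begin{proof}[Proof of Theorem \ref{ldp}]
Let $\Phi:H^{-s}\to\R$ be bounded, with Lipschitz constant $L$. We claim that for every $v$
\begin{equation}\label{gauss}
\Big|\lambda^{-1}\log\E\big(e^{-\lambda\Phi(U_{N,n})}\,\big|\,V=v\big)+\inf_{w\in X_{N,n}}\big(\tfrac12E_N(w,v)+\Phi(w)\big)\Big|\le L\kappa_N^{1/2}.
\end{equation}
It suffices to consider finite $n$, since both terms converge as $n\to\infty$ with $N$ fixed. Let $\mu$ be the conditional law of $U=U_{N,n}$. By the variational formula for the relative entropy,
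\[
-\lambda^{-1}\log\int e^{-\lambda\Phi}d\mu=\inf_{\mu'}\Big(\int\Phi\,d\mu'+\lambda^{-1}\operatorname{Ent}(\mu'|\mu)\Big).
\]
If $\mu'$ is the translate of $\mu$ by $w$, the expression in parentheses equals $\E\Phi(U+w)+\frac12E_N(w,v)$. For a general $\mu'$, Talagrand's Gaussian transportation inequality \cite{Ta} gives a random $w$ such that $U+w$ has the law $\mu'$ and $\frac\lambda2\E E_N(w,v)\le\operatorname{Ent}(\mu'|\mu)$. In both cases $\E|\Phi(U+w)-\Phi(w)|\le L\kappa_N^{1/2}$ by \eqref{small}. This proves \eqref{gauss}.

The function $\Psi=\frac\beta2\norm\cdot^2+\Phi$ is continuous on $L^2$. By the observation after Lemma~\ref{ambrosio}, $\underline\Psi=\Psi$. Theorem~\ref{laplace} and \eqref{gauss} give
\[
\lim_{N\to\infty}\lambda^{-1}\log\E e^{-\lambda\Phi(U_{N,n})}=-\inf(\Ic+\Phi).
\]
On a Polish space, and for a rate function with compact sublevel sets, the validity of this limit for all bounded Lipschitz $\Phi$ implies the large deviation principle \cite[Thm.~1.2.3 and Cor.~1.2.5]{DE}.
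\end{proof}

\subsection{Concentration of the posterior distribution}

To obtain convergence in $L^2$ we work with the conditional means $u_v$ rather than with samples.

\begin{proof}[Proof of Theorem \ref{cm}]
Let $\Psi(w)=\frac\beta2\norm w^2+\frac12\norm{Aw-m}_H^2$. As above, $\underline\Psi=\Psi$. For $\delta>0$ put $\Psi_\delta(w)=\Psi(w)$ if $\dist_{L^2}(w,\Mc)\ge\delta$ and $\Psi_\delta(w)=\infty$ otherwise. We first show that
\begin{equation}\label{gap}
\inf(\MS+\underline{\Psi_\delta})>\min(\MS+\Psi).
\end{equation}
By Lemma~\ref{ambrosio} the infimum on the left, if finite, is attained at some $u$. Since $\underline{\Psi_\delta}\ge\Psi$, failure of \eqref{gap} would mean that $u\in\Mc$ and $\underline{\Psi_\delta}(u)=\Psi(u)$. Then there are $w_j\to u$ in $L^1$ with $\dist_{L^2}(w_j,\Mc)\ge\delta$ and $\Psi(w_j)\to\Psi(u)$. They converge weakly in $L^2$, and $Aw_j\to Au$. Hence $\norm{w_j}\to\norm u$, so $w_j\to u$ in $L^2$. This is a contradiction.

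Next we compare $\Psi$ with the functional \eqref{Fv}. The operator $A$ is compact on $L^2$, so $(I-P_k)A\to0$ in the operator norm from $L^2$ to $H$. The random variable
\[
\zeta_N=\lambda^{-1/2}\sup\{|\langle P_kAw,\Ec\rangle_H|:E_N(w,0)\le1\}
\]
satisfies $\E\zeta_N^2\le C\kappa_N$ by Lemma~\ref{trace}. Thus there are random numbers $\varepsilon_N$, tending to zero in probability, such that for all $w$ and $v$
\begin{equation}\label{compare}
\big|\mathcal F_v(w)+\tfrac12\norm m_H^2-\tfrac12D_N(w,v)-\Psi(w)\big|\le\varepsilon_N(1+E_N(w,v)).
\end{equation}
Suppose that $\varepsilon_N\le\frac14$. Comparison with $w=0$ shows that $E_N(\cdot,v)\le1+2\norm m_H^2$ both at $u_v$ and at the minimizer of $\frac12D_N(\cdot,v)+\Psi$ over $X_{N,n}$. At these two points the right side of \eqref{compare} is at most $C\varepsilon_N$. Moreover, by Lemma~\ref{trace},
\[
0\le\log\det(I+T_v^*T_v)\le\operatorname{Tr}(T_v^*T_v)\le C\lambda\kappa_N .
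\]
Inserting these bounds in \eqref{weights} gives
\[
\pi\{v:\dist_{L^2}(u_v,\Mc)\ge\delta\}\le e^{C\lambda(\varepsilon_N+\kappa_N)}\,\frac{\Zc_N(\Psi_\delta)}{\Zc_N(\Psi)} .
\]
By Theorem~\ref{laplace} and \eqref{gap}, there is $c(\delta)>0$ such that the right side is at most $e^{-c(\delta)\lambda}$ with probability tending to one. The functions $u_v$ are bounded in $L^2$, so
\[
\sum_v\pi(v)\dist_{L^2}(u_v,\Mc)^2\to0
\]
in probability. The claim on the CM estimates follows from \eqref{weights}. The covariance of each Gaussian component of the posterior is bounded by that of the prior component. By \eqref{small} its mean square distance from $u_v$ in $H^{-s}$ is at most $\kappa_N$, which proves the claim on $\mathcal P_{N,k,n}$.
\end{proof}

\section{Examples}

\subsection{The model problems}

Our assumptions hold for deblurring, where $A$ is convolution with a smooth kernel on $\T^d$. This operator is injective if no Fourier coefficient of the kernel vanishes. They also hold for X-ray tomography of the unit square. The Radon transform of the extension by zero is injective on $L^2$, and it is bounded from $H^{-s}$ to $L^2$ for $0<s<\frac12$ by \cite[Sect.~II.5]{Na}. For any $q$ we can choose such an $s$ satisfying \eqref{scond}.

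For injective operators the limit in Theorem~\ref{cm} is generically unique, and the edges of the minimizers are in the right place. Both facts follow from standard arguments; compare \cite{JMP} for the second.

\begin{proposition}
Let $A$ be injective on $L^2$.
\begin{itemize}
\item[(i)] For $m=Au^\dagger$ the set $\Mc$ is a single point, unless $u^\dagger$ belongs to a set which is null for every nondegenerate Gaussian measure on $L^2$.
\item[(ii)] Let $u^\dagger\in\Xc$, and divide the noise level by $t$, that is, replace $(A,m)$ by $(tA,tAu^\dagger)$. Let $u_t$ be any corresponding minimizer. As $t\to\infty$, we have $u_t\to u^\dagger$ in $L^2$, and the measures $\tau(\nu_{u_t})\Hd|_{J_{u_t}}$ converge weakly to $\tau(\nu_{u^\dagger})\Hd|_{J_{u^\dagger}}$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $g(u^\dagger)=\sup_u\big(\langle Au,Au^\dagger\rangle_H-\frac12\norm{Au}_H^2-\Ic(u)\big)$ is convex, and $0\le g(u^\dagger)\le\frac12\|Au^\dagger\|_H^2$. It is therefore locally Lipschitz on $L^2$, and by \cite{Ph} it is G\^ateaux differentiable outside a Gaussian null set. For every $u\in\Mc$ the vector $A^*Au$ is a subgradient, the adjoint being taken in $L^2$. Since $A^*A$ is injective, (i) follows.

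In (ii), minimality gives $\Ic(u_t)+\frac{t^2}2\|A(u_t-u^\dagger)\|_H^2\le\Ic(u^\dagger)$. By Lemma~\ref{ambrosio} and injectivity, $u_t\to u^\dagger$ in $L^1$. Each of the three terms of $\Ic$ is lower semicontinuous along this family, so each of them converges. This gives the convergence in $L^2$ and the convergence of the total masses of the measures. Together with the lower semicontinuity on open sets in Lemma~\ref{ambrosio}, the latter implies weak convergence.
\end{proof}

\subsection{Discussion}

The two conditions on $q$ have separate roles. Because $\eta N\to0$, a broken surface carries no energy. Because $\eta N^2$ grows like a power of $N$, the small open clusters, which fill a positive fraction of the torus, follow their surroundings. The condition $p>p_c$ is natural, since for $p<p_c$ both $\sigma_n$ and $\tau$ vanish.

Let us also state what has not been proved. The surface energy is the percolation norm $\tau$, which has the symmetries of the lattice and is in general not Euclidean. The forward operator has to be smoothing, so pure denoising is excluded, although for $d=2$ any positive order of smoothing is allowed with a suitable $q$. The conditional Gaussian distributions are normalized, as in \cite{He}, and we do not treat the unnormalized Gibbs measure of \cite{GG} or the Gaussian hyperprior of \cite{He} itself. Finally, the noise level decreases with $N$, and the limiting posterior is carried by $\Mc$. Remark~\ref{nogo} explains why a limit of some kind is to be expected. The fluctuations of the posterior around $\Mc$, and in particular those of the edge positions, remain to be studied.

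\end{document}
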